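\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\slV}{\mathfrak{sl}(V)}

\title{Coxeter multiarrangements beyond quasi-constant multiplicities}
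\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the shift and duality theorem of Abe and Yoshinaga to all
multiplicities on Weyl arrangements in characteristic $p>h$, for suitable
shifts and with a sharp range. In characteristic zero we prove a converse in
every rank at least three, with an optimal bound for the simply-laced types.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $W$ be a finite irreducible reflection group of rank $\ell\geq2$, with
Coxeter number $h$ and exponents $e_1\leq\cdots\leq e_\ell$. We work over a
field $\bK$ of characteristic $p$, in one of two settings. Either $\bK=\bC$
and $V$ is the complexified reflection representation, or $W$ is a Weyl group,
$\bK$ is algebraically closed, $p>h$, and $V$ is the root lattice tensored
with $\bK$. Put $S=S(V^*)$. Let $\scA$ be the set of reflecting hyperplanes
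$H=\ker\alpha_H$. To a multiplicity $m:\scA\to\bZ_{\geq0}$, Ziegler
(\cite{zie}) attached the module
$$
D(\scA,m)=\{\theta\in\Der(S)\mid\theta\alpha_H\in\alpha_H^{m(H)}S
\mbox{ for all }H\in\scA\},
$$
graded by polynomial degree. Its dual is denoted by $\Omega^1(\scA,m)$.

Suppose that $\bK=\bC$. Terao (\cite{ter}) showed that $D(\scA,2k)$ is free
with all exponents equal to $kh$. Building on this and on \cite{yos}, Abe and
Yoshinaga (\cite{ay}) proved the following for $m:\scA\to\{0,1\}$ and
$k\geq1$:
\begin{itemize}
\item[(1)] $D(\scA,2k+m)\cong D(\scA,m)(-kh)$,
\item[(2)] $D(\scA,2k-m)\cong\Omega^1(\scA,m)(-kh)$,
\item[(3)] $D(\scA,2k-m)(kh)\cong\bigl(D(\scA,2k+m)(kh)\bigr)^*$.
\end{itemize}
Abe (\cite{abe-gen}) defined $D(\scA,m)$ for $\bZ$-valued $m$ and extended
(1)--(3) to $m:\scA\to\{-1,0,1\}$. Later work replaces the constant $2k$ by
other multiplicities, and $\scA$ by other arrangements
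(\cite{atwm,arsy,amrw}). As far as we know, for Coxeter arrangements the
range $\{-1,0,1\}$ has not been enlarged. In positive characteristic, a
periodicity of exponents is known for type $A_2$ (\cite{tu}).

We ask what happens to (1)--(3) for an arbitrary $m$. The answer depends on
the characteristic.

\begin{theorem}\label{thm:A}
Let $k\geq1$, and let $q$ be the largest power of $p$ dividing $k$, with
$q=1$ if $p=0$. Assume that $e_j+ih\neq0$ in $\bK$ for $1\leq j\leq\ell$ and
$0\leq i<k/q$. Then {\rm(1)}, {\rm(2)} and {\rm(3)} hold for every
$m:\scA\to\{-q,\ldots,q\}$. The bound is sharp: {\rm(1)} fails if $m$ is
$q+1$ on one hyperplane and $0$ on the others.
\end{theorem}

The assumption is automatic if $p=0$, where we recover Abe's theorem, and if
$k$ is a power of $p$. So in characteristic $p>h$, \emph{every} multiplicity
satisfies (1)--(3) for all large powers $k$ of $p$.

In characteristic zero we extend (3) to multiplicities which take the value
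$2$ on one hyperplane and values in $\{0,1\}$ elsewhere (Proposition
\ref{prop:two}). The next two theorems show that one cannot go much further.
For a flat $X$, put $\scA_X=\{H\in\scA\mid H\supset X\}$.

\begin{definition}
Let $\bK=\bC$ and $\ell\geq3$. The subspace $\scD(\scA)\subset\bR^\scA$
consists of the following functions $\nu$, where $n_i\in\bR$:
\begin{itemize}
\item $\nu(x_i-x_j)=n_i+n_j$ for type $A_\ell$;
\item $\nu(x_i\pm x_j)=n_i+n_j$ and $\nu(x_i)=2n_0+2n_i$ for type $B_\ell$;
\item the $W$-invariant functions for the other types.
\end{itemize}
For types $A$, $D$ and $E$, the \textit{defect} $\df(m)$ is the maximum of
$$
m(H_1)+m(H_2)-m(H_3)-m(H_4)
$$
over all $\scA_X$ of type $A_3$ and all $H_i\in\scA_X$ with $H_1\perp H_2$
and $H_3\perp H_4$.
\end{definition}

Distances in $\bR^\scA$ are taken in the maximum norm.

\begin{theorem}\label{thm:B}
Let $\bK=\bC$ and $\ell\geq3$. There is a constant $C(\scA)$ with the
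following property. If $m:\scA\to\bZ_{\geq0}$ satisfies {\rm(1)} for a single
$k\geq1$, or satisfies {\rm(2)} or {\rm(3)} for a single positive
$k\geq\max m$, then $\dist(m,\scD(\scA))\leq C(\scA)$. For types $D$, $E$ and
$H$, the difference $\max m-\min m$ is then bounded by an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $\bK=\bC$, let $\scA$ be of type $A$, $D$ or $E$ with $\ell\geq3$, and let
$m:\scA\to\bZ$. If the graded modules $D(\scA,2k+m)(kh)$ are mutually
isomorphic for infinitely many $k>0$, then $\df(m)\leq4$. This bound is
attained in every such type. For types $D$ and $E$ it implies
$\max m-\min m\leq8$.
\end{theorem}

Thus for types $D$, $E$ and $H$, the quasi-constancy hypothesis
$\max m-\min m\leq1$ of \cite{ay} is necessary up to the value of the
constant, and only finitely many $m$ satisfy (1), up to adding constants. We
do not list these multiplicities, and we do not claim that $C(\scA)$ or the
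number $8$ is optimal.

In \S\ref{sec:terao} we construct Terao's basis over $\bK$, and in
\S\ref{sec:shift} we deduce Theorem \ref{thm:A}. In \S\ref{sec:torelli} we show
that in rank three the module often determines the multiplicity. This gives
Theorem \ref{thm:B} in \S\ref{sec:conv}. Theorem \ref{thm:C} is proved in
\S\ref{sec:opt}.

\section{Terao's basis in positive characteristic}
\label{sec:terao}

If $p>h$, then $p\geq5$ and $p\nmid|W|$. The invariant form $I$ stays
nondegenerate, distinct reflections have distinct hyperplanes, and we choose
the $\alpha_H$ and all coordinates over $\bF_p$. In both settings
$S^W=\bK[P_1,\ldots,P_\ell]$ with $\deg P_j=e_j+1$, and the Jacobian of the
$P_j$ is a nonzero multiple of $Q=\prod_H\alpha_H$ (\cite[V, \S5]{bou}). Let
$s_H$ be the reflection in $H$ and put $\Pi_H=(1-s_H)/2$. Recall that
$|\scA|=\ell h/2$ and $\sum_H\Pi_H=(h/2)\,\mathrm{id}$. We write $E$ for the
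Euler field, $\nabla$ for coefficientwise differentiation, $\delta_H$ for the
indicator function of $H$, and $S_H$ for the localization of $S$ at
$(\alpha_H)$.

When working at $H$ we use coordinates $y_1=\alpha_H$ and
$y_2,\ldots,y_\ell\perp\alpha_H$, and divide matrices into blocks of sizes $1$
and $\ell-1$. Put $T_H(n)=\operatorname{diag}(\alpha_H^n,1,\ldots,1)$. For
$m:\scA\to\bZ$, the module of \cite{abe-gen} is
$$
D(\scA,m)=\{\theta\in\Der(S)[1/Q]\mid\theta\in T_H(m(H))S_H^\ell
\mbox{ for all }H\in\scA\}.
$$
It is reflexive, and $I$ identifies its dual with $D(\scA,-m)$, as one checks
at the primes of height one. A matrix $\Phi\in\GL_\ell(S[1/Q])$ maps
$D(\scA,m)$ onto $D(\scA,m')$ if and only if
\begin{equation}\label{eq:local}\tag{2.1}
T_H(-m'(H))\,\Phi\,T_H(m(H))\in\GL_\ell(S_H)\quad\mbox{for all }H\in\scA.
\end{equation}

\begin{definition}
A \textit{Terao matrix of level} $k\in\bZ$ is a $W$-equivariant isomorphism
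$\Phi:\Der(S)(-kh)\to D(\scA,2k)$ of graded $S$-modules.
\end{definition}

The next result is due to Terao when $p=0$. The map $\Psi$ in the proof is
the one used in \cite[\S2]{ay}.

\begin{proposition}\label{prop:exist}
Let $k\geq1$. If $e_j+ih\neq0$ in $\bK$ for all $j$ and $0\leq i<k$, then
Terao matrices of levels $k$ and $-k$ exist.
\end{proposition}

\proof
Let $D=\partial/\partial P_\ell$ and $\Psi(\theta)=\nabla_\theta\nabla_D^kE$.
The matrix $\Psi=(\partial_jD^ky_i)$ is $W$-equivariant, and its entries lie
in $S[1/Q]$ and have degree $-kh$.

Let $R$ be the ring of $s_H$-invariants in $S_H$. The field $D$ is invariant
and has at most a simple pole along $H$. So $DR\subset R$, and
$D(\alpha_H^jR)\subset\alpha_H^{j-2}R$ because $\alpha_H^2\in R$. Hence
$T_H(2k)\Psi$ has entries in $S_H$. It follows that $Q^{2k}\det\Psi$ is a
polynomial of degree zero. If it is nonzero, then $\Psi$ is a Terao matrix of
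level $-k$ by \eqref{eq:local}, and the inverse of its adjoint has level $k$.

Let $v$ be an eigenvector of a Coxeter element $c$ whose eigenvalue is a
primitive $h$-th root of unity. For $p=0$ we have $Q(v)\neq0$ (\cite{spr}).
The same holds for $p>h$. Indeed, if $v\in H$, then $\bK v$ is a
representation of $\langle c,s_H\rangle$. The order of this group is prime to
$p$, so this representation lifts to a line in the complex reflection
representation, contradicting the case $p=0$.

For $j<\ell$ we have $\deg P_j<h$, so $P_j$ vanishes on $\bK v$. Thus
$E=hP_\ell D$ along this line. In particular $P_\ell(v)\neq0$, and
$(Df)(v)=d\,f(v)/(hP_\ell(v))$ for $f\in S[1/Q]$ of degree $d$. The field
$\eta_j=\partial/\partial P_j$ has degree $-e_j$ and commutes with $D$.
Therefore $\Psi(\eta_j)=\nabla_D^k\eta_j$, and
$$
\Psi(\eta_j)(v)=\prod_{i=0}^{k-1}\frac{-e_j-ih}{hP_\ell(v)}\cdot\eta_j(v).
$$
The $\eta_j(v)$ form a basis of $V$, so $\det\Psi(v)\neq0$.
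\qed

\medskip
Put
$\omega_H=\sum_{H'\neq H}\tr(\Pi_H\Pi_{H'})\,d\alpha_{H'}/\alpha_{H'}$.
Then $\omega_H(E)=h/2-1$, which is nonzero in $\bK$. For $p=0$, the
differential equation in (b) below is well known; compare \cite{fs}.

\begin{lemma}\label{lem:kz}
Let $\Phi$ be a Terao matrix of level $k$, and write $\Phi=T_H(2k)G$ with
$G\in\GL_\ell(S_H)$.
\begin{itemize}
\item[(a)] The off-diagonal blocks of $G$ are divisible by $\alpha_H$.
\item[(b)] $\Phi^{-1}d\Phi=2k\sum_{H'\in\scA}\Pi_{H'}\,d\alpha_{H'}/\alpha_{H'}$.
\item[(c)] Let $(u,\alpha_Hb)$ be the first row of $G$. Then $u$ is a unit
of $S_H$, and $(2k+1)b(v)\equiv2k\,u\,\omega_H(v)\bmod\alpha_H$ for every
constant vector $v\in H$.
\end{itemize}
\end{lemma}

\proof
Both $\Phi$ and $T_H(2k)$ are $s_H$-equivariant. So the off-diagonal blocks
of $G$ are odd in $\alpha_H$, which gives (a). Next,
$$
\Phi^{-1}d\Phi=2k\,G^{-1}\Pi_HG\,d\alpha_H/\alpha_H+G^{-1}dG.
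$$
By (a), the difference of the two sides of (b) is regular along every $H$.
Its coefficients are polynomials of degree $-1$, so it vanishes.

For (c), multiply (b) by $\Phi$, contract with $\partial/\partial y_1$, and
evaluate the first row on $v$. Modulo $\alpha_H^{2k+1}$, the left side becomes
$(2k+1)\alpha_H^{2k}b(v)$. Since $\Pi_Hv=0$, the right side becomes
$2k\alpha_H^{2k}u\,\omega_H(v)$.
\qed

\section{Shift isomorphisms}
\label{sec:shift}

For $p>0$, let $\Phi^{[q]}$ be the matrix obtained by raising every entry of
$\Phi$ to the $q$-th power. This operation is multiplicative and fixes the
matrices over $\bF_p$. By \eqref{eq:local}, it turns a Terao matrix of level
$k$ into one of level $qk$.

\begin{theorem}\label{thm:shift}
Let $\Phi$ be a Terao matrix of level $k\geq1$, and let $q$ be the largest
power of $p$ dividing $k$, with $q=1$ if $p=0$. Then $\Phi$ induces an
isomorphism
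$$
D(\scA,m)(-kh)\longrightarrow D(\scA,2k+m)
$$
for every $m:\scA\to\{-q,\ldots,q\}$. For $m=(q+1)\delta_H$, these two graded
modules are not isomorphic.
\end{theorem}

\proof
If $p>0$ divides $k$, then $d\Phi=0$ by Lemma \ref{lem:kz} (b). So the entries
of $\Phi$ are $p$-th powers, and their $p$-th roots form a Terao matrix of
level $k/p$. Repeating this, we get $\Phi=\Phi_0^{[q]}$ with $\Phi_0$ of level
$k_0=k/q$.

Write $\Phi_0=T_H(2k_0)G$. The matrix in \eqref{eq:local} is
$T_H(-m(H))G^{[q]}T_H(m(H))$. By Lemma \ref{lem:kz} (a), its diagonal blocks
are invertible over $S_H$, and its off-diagonal blocks are divisible by
$\alpha_H^{q-m(H)}$ and $\alpha_H^{q+m(H)}$. Both exponents are nonnegative
and one is positive. So the matrix lies in $\GL_\ell(S_H)$, which proves the
first assertion.

Suppose that the modules are isomorphic for $m=(q+1)\delta_H$. Then
$D(\scA,2k+m)_{kh}$ has dimension $\ell-1$. It is contained in
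$D(\scA,2k+q\delta_H)_{kh}=\{\Phi v\mid v\in H\}$, so the two spaces are equal.
Let $(u,\alpha_Hb)$ be the first row of $G$. For $v\in H$ with coordinates in
the prime field, $(\Phi v)(\alpha_H)=\alpha_H^{2k+q}b(v)^q$. Hence $b$ vanishes
on $H$. Since $2k_0\neq0$ in $\bK$, Lemma \ref{lem:kz} (c) shows that
$\omega_H$ restricts to zero on $H$. This contradicts $\omega_H(E)\neq0$.
\qed

\medskip\noindent
\textit{Proof of Theorem \ref{thm:A}.}
Proposition \ref{prop:exist} gives a Terao matrix of level $k/q$, hence one
of level $k$. Theorem \ref{thm:shift} gives the sharpness and, applied to $m$
and $-m$, gives (1) and (2). These imply (3).
\qed

\begin{corollary}
Let $p>h$, let $m$ be any multiplicity, and let $q\geq\max m$ be a power of
$p$. Then $(\scA,m)$ is free with exponents $(d_i)$ if and only if
$(\scA,2q+m)$ is free with exponents $(qh+d_i)$, if and only if $(\scA,2q-m)$
is free with exponents $(qh-d_i)$.
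\end{corollary}

\textit{From now on $\bK=\bC$.} Although (1) fails for $m=2\delta_H$, the
duality survives.

\begin{proposition}\label{prop:two}
Suppose that $m(H)=2$ and that $m$ takes values in $\{0,1\}$ on
$\scA\setminus\{H\}$. Then the modules $D(\scA,2k+m)(kh)$,
$k\in\bZ\setminus\{0\}$, are mutually isomorphic. In particular {\rm(3)} holds
for all $k\geq1$.
\end{proposition}

\proof
Put $M=D(\scA,m-\delta_H)$. By Lemma \ref{lem:kz} (a) and \eqref{eq:local}, a
Terao matrix $\Phi$ of level $k$ maps $M$ onto $D(\scA,2k+m-\delta_H)$. For
$\theta\in M$, Lemma \ref{lem:kz} (c) shows that $\Phi\theta\in D(\scA,2k+m)$
if and only if
$$
(2k+1)\frac{\theta\alpha_H}{\alpha_H}+2k\,\omega_H(\theta)
$$
vanishes on $H$. This expression equals $2k\,\omega_H(g\theta)$, where
$g\theta=\theta+t(\theta\alpha_H/\alpha_H)E$ and $t=(2k+1)/(k(h-2))$. Since
$1+t=(kh+1)/(k(h-2))\neq0$, the map $g$ is an automorphism of $M$. Hence
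$$
D(\scA,2k+m)(kh)\cong\{\theta\in M\mid\omega_H(\theta)|_H=0\}.
$$
Comparing $k$ with $-k$ gives (3).
\qed

\section{A Torelli theorem in rank three}
\label{sec:torelli}

Let $\ell\geq3$. For $\mu\in\bR^\scA$ write $\mu_H=\mu(H)$,
$\mu_X=\mu|_{\scA_X}$ and $|\mu|=\sum_H\mu_H$. A flat $X$ of codimension two is
\textit{multiple} if $n_X=|\scA_X|\geq3$. We always have $n_X\leq5$. Put
$$
u_X(\mu)=\max_{H\supset X}2\mu_H-|\mu_X|,\qquad
u(\mu)=\max\bigl(0,\max_Xu_X(\mu)\bigr),
$$
$$
L_H(\mu)=\mu_H+\sum_{X\subset H}\Bigl(\frac{|\mu_X|}2-\mu_H\Bigr)
-\frac{|\mu|}\ell,
$$
where $X$ runs over multiple flats. The matrix of $L=(L_H)$ is symmetric. It
kills the constants, since
$h/2-1=\sum_{H'\neq H}\tr(\Pi_H\Pi_{H'})=\sum_{X\subset H}(n_X/2-1)$. The forms
$L_H$ and the spaces $\scD(\scA)$ are familiar from the theory of Dunkl
connections (\cite{chl,dbp}).

For a multiplicity $\mu\geq0$, let $\Delta_X(\mu)\geq0$ be the difference of
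the two exponents of $(\scA_X,\mu_X)$ on $V/X$. We use the following facts
(\cite[Theorem 0.1 and \S4]{abe-exp}):
\begin{equation}\label{eq:ranktwo}\tag{4.1}
\Delta_X(\mu)=u_X(\mu)\ \mbox{ if }u_X(\mu)>0,\qquad
\Delta_X(\mu)\leq n_X-2\ \mbox{ otherwise}.
\end{equation}

In the rest of this section $\scA$ has type $A_3$, $B_3$ or $H_3$. For $A_3$
we write $\nu_{ij}=\nu(x_i-x_j)$. For $B_3$ we write
$\nu^\pm_{ij}=\nu(x_i\pm x_j)$ and $\nu_i=\nu(x_i)$.

\begin{lemma}\label{lem:ker}
If $\nu\in\bR^\scA$ and $L_H(\nu)\leq0$ for all $H$, then $\nu\in\scD(\scA)$.
\end{lemma}

\proof
Since $\sum_HL_H=0$, we have $L(\nu)=0$. For $A_3$ and $H=\{x_1=x_2\}$, we
have $6L_H(\nu)=|\nu|-3(\nu_{12}+\nu_{34})$. So
$\nu_{12}+\nu_{34}=\nu_{13}+\nu_{24}=\nu_{14}+\nu_{23}$, and these equations
define $\scD(\scA)$. For $B_3$ and $H=\{x_i=\pm x_j\}$, we have
$L_H(\nu)=(\nu_i+\nu_j)/2-\nu_H+\gamma$ with $\gamma$ independent of $H$,
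and the claim follows. For $H_3$, the planes fall into five mutually
disjoint orthogonal triples, and $L_H(\nu)=|\nu|/6-\nu_H-\sigma/2$, where
$\sigma$ is the sum of $\nu$ over the triple of $H$. So $\nu$ is constant on
each triple, with value $|\nu|/15$.
\qed

\begin{lemma}\label{lem:stable}
Let $\nu\in\bR_{\geq0}^\scA\setminus\scD(\scA)$ and $u(\nu)=0$. Then
$\nu_H<|\nu|/3$ for all $H$, and $|\nu_X|<2|\nu|/3$ for all flats $X$ of
codimension two.
\end{lemma}

\proof
It suffices to treat multiple $X$. Indeed, each $H$ contains such a flat and
$\nu_H\leq|\nu_X|/2$, and the other flats lie in only two planes. Put
$r=|\nu|-|\nu_X|$. We must show $|\nu_X|<2r$. By assumption, at each multiple
flat every weight is at most the sum of the others.

For $A_3$ and $X=\{x_1=x_2=x_3\}$, adding the inequalities
$\nu_{ij}\leq\nu_{i4}+\nu_{j4}$ gives $|\nu_X|\leq2r$. Equality would give
$\nu\in\scD(\scA)$, with $n_4=0$.

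For $B_3$ and $X=\{x_1=x_2=0\}$, we have
$$
\nu_{12}^-\leq\nu_{13}^\pm+\nu_{23}^\pm,\qquad
\nu_{12}^+\leq\nu_{13}^\pm+\nu_{23}^\mp,\qquad
\nu_i\leq\nu_3+\nu_{i3}^++\nu_{i3}^-\quad(i=1,2).
$$
Half of the sum of the first four, added to the last two, gives
$|\nu_X|\leq2r$. If all six were equalities, we would have
$\nu_{i3}^+=\nu_{i3}^-$ and $\nu\in\scD(\scA)$, with $n_3=0$.

For $B_3$ and $X=\{x_1=x_2=x_3\}$, add the inequalities
$\nu_{ij}^-\leq\nu_{il}^++\nu_{jl}^+$ and
$\nu_{ij}^-\leq\nu_{ij}^++\nu_i+\nu_j$. This gives $2|\nu_X|\leq3r$. For
$H_3$, each $H\supset X$ contains three other multiple flats, so
$3\nu_H\leq r$ and $3|\nu_X|\leq5r$. In these two cases $|\nu_X|<2r$ because
$\nu\neq0$.
\qed

\medskip
Put $\mathfrak p_H=\{B\in\slV\mid BH\subset H\}$ and
$\mathfrak n_H=\{B\mid BV\subset H,\ BH=0\}$. For a subspace $U\subset\slV$
define
$$
w_H(U)=\dim U/(U\cap\mathfrak p_H)-\dim(U\cap\mathfrak n_H)\in\{-2,\ldots,2\}.
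$$

\begin{lemma}\label{lem:weight}
Let $\nu$ be as in Lemma \ref{lem:stable}, and let $0\neq U\neq\slV$. Then
$\sum_H\nu_Hw_H(U)>0$.
\end{lemma}

\proof
We first put the forms $\alpha_H$ in isotropic position, as in \cite{bar}.
Consider $f(Y)=\sum_H\nu_H\log I(e^Y\alpha_H,\alpha_H)$ on the space of real
symmetric traceless matrices. It is convex on each ray $\{sY\mid s\geq0\}$,
with limiting slope $\sum_H\nu_H\lambda_H$. Here $\lambda_H$ is the largest
eigenvalue of $Y$ in whose eigenspace $\alpha_H$ has a nonzero component. If
$Y\neq0$ has eigenvalues $\lambda_1\leq\lambda_2\leq\lambda_3$, Lemma
\ref{lem:stable} gives
$$
\sum_H\nu_H\lambda_H>
|\nu|\bigl(\lambda_3-\tfrac23(\lambda_3-\lambda_2)
-\tfrac13(\lambda_2-\lambda_1)\bigr)=0.
$$
By convexity and compactness of the unit sphere, $f>f(0)$ outside a ball. So
$f$ has a minimum, at some $Y$. For the inner product defined by $e^Y$, let
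$v_H$ be a unit normal to $H$ and put $\pi_H=v_H\otimes v_H$. The vanishing of
the derivative at the minimum says that $\sum_H\nu_H\pi_H$ is a scalar.

Give $\slV$ the induced Hermitian product. The operator
$\operatorname{ad}\pi_H$ is self-adjoint, with eigenvalues $-1,0,1$. Its
$(-1)$-eigenspace is $\mathfrak n_H$, and the sum of this and its kernel is
$\mathfrak p_H$. For an orthonormal basis $(B_i)$ of $U$ adapted to
$U\cap\mathfrak n_H\subset U\cap\mathfrak p_H$, we get
$$
\sum_i\langle[\pi_H,B_i],B_i\rangle\leq w_H(U),
$$
with equality only if every $B_i$ is an eigenvector. The left side does not
depend on the orthonormal basis, and its $\nu$-weighted sum over $H$ is zero.
So if the lemma fails, $U$ is stable under $\operatorname{ad}\pi_H$ whenever
$\nu_H>0$.

By Lemma \ref{lem:stable}, the corresponding $v_H$ span $V$ and cannot be
split into two mutually orthogonal nonempty sets. If $v_H\not\perp v_{H'}$,
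then $v_H\otimes v_{H'}$ is a linear combination of $\pi_H$,
$[\pi_H,\pi_{H'}]$ and $[\pi_H,[\pi_H,\pi_{H'}]]$. Brackets along chains of
non-orthogonal vectors then give every $v_H\otimes v_{H'}$. Hence these
$\pi_H$ generate $\mathfrak{gl}(V)$, and $U$ is an ideal of the simple Lie
algebra $\slV$. This is a contradiction.
\qed

\medskip
The next proof differentiates a section of small degree, an idea used in rank
two in \cite{abe-exp}. It also uses Hoffman's bound (\cite{hof}): the distance
from a point to a cone $\{l_1\leq0,\ldots,l_s\leq0\}$, with $l_i$ linear, is at
most $\max(0,l_1,\ldots,l_s)$ times a constant depending only on the $l_i$.

\begin{theorem}\label{thm:torelli}
There is an absolute constant $C_0$ with the following property. Let
$\mu:\scA\to\bZ_{\geq0}$ satisfy $\dist(\mu,\scD(\scA))>C_0(u(\mu)+1)$.
\begin{itemize}
\item[(a)] Every homogeneous endomorphism of $D(\scA,\mu)$ of degree at most
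$8$ is multiplication by a polynomial. In particular $D(\scA,\mu)$ is
indecomposable as a graded module.
\item[(b)] If $D(\scA,\mu)\cong D(\scA,\mu')(d)$ with $\mu':\scA\to\bZ$ and
$d\in\bZ$, then $\mu'=\mu$.
\end{itemize}
\end{theorem}

\proof
Let $F$ be the fraction field of $S$. The endomorphisms of $D(\scA,\mu)$ are
the matrices over $S[1/Q]$ whose blocks
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ at each $H$ have
orders at least
$\left(\begin{smallmatrix}0&\mu_H\\-\mu_H&0\end{smallmatrix}\right)$. Their
traces are polynomials. They are stable under entrywise application of any
$\theta\in D(\scA,1)$. Let $\theta_1,\theta_2,\theta_3$ be a homogeneous basis
of $D(\scA,1)$. Each $\theta_i$ raises degrees by at most $h-2\leq8$.

Suppose that (a) fails. Then there is a traceless homogeneous endomorphism
$B\neq0$ of degree at most $8$. We bound $\dist(\mu,\scD(\scA))$ by a constant
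times $u(\mu)+1$.

The $F$-span of the matrices $\theta_{i_1}\cdots\theta_{i_t}B$ with $t\leq s$
grows strictly with $s$ until it becomes stationary, which happens by $s=7$.
It is then stable under all partial derivatives. So its reduced echelon basis
is constant, and it equals $F\otimes U$ for a subspace $0\neq U\subset\slV$.
Thus $F\otimes U$ has a basis $B_1,\ldots,B_r$ of homogeneous endomorphisms of
degree at most $64$.

Let $J\in S[1/Q]$ be their determinant with respect to a basis of $U$. Then
$\deg J\leq512$. A basis adapted to
$U\cap\mathfrak n_H\subset U\cap\mathfrak p_H$ shows that
$\ord_HJ\geq\mu_Hw_H(U)$. Hence $\sum_H\mu_Hw_H(U)\leq512$.

\textit{Case 1: $U\neq\slV$.} By Lemma \ref{lem:weight}, the polyhedral cone
$$
\Bigl\{\nu\geq0\Bigm|u(\nu)=0,\ \sum_H\nu_Hw_H(U)\leq0\Bigr\}
$$
lies in $\scD(\scA)$. There are finitely many vectors $(w_H(U))_H$, so
Hoffman's bound gives the required estimate.

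\textit{Case 2: $U=\slV$.} Now all $w_H(U)$ vanish, so $J$ is a polynomial.
Fix $H$; then $\ord_HJ\leq512$. In the matrix defining $J$, divide the two
$b$-rows and multiply the two $c$-rows by $\alpha_H^{\mu_H}$. This gives a
matrix over $S_H$ with the same determinant. By Laplace expansion along the
new $b$-rows, one of their $2\times2$ minors, say in columns $i$ and $j$, has
order $t\leq512$. Put
$\omega=d\alpha_H/\alpha_H^{\mu_H}\in\Omega^1(\scA,\mu)$, and define $f\in S$ by
$$
\omega\wedge(\omega\circ B_i)\wedge(\omega\circ B_j)
=f\prod_{H'\in\scA}\alpha_{H'}^{-\mu_{H'}}\,dy_1\wedge dy_2\wedge dy_3.
$$
Then $\ord_Hf=t$ and $\deg f\leq|\mu|-3\mu_H+128$.

Let $X\subset H$ be a multiple flat with ideal $I_X$, and let $d_X$ be the
smaller exponent of $(\scA_X,\mu_X)$ on $V/X$. Localized at $I_X$, the module
$D(\scA,\mu)$ has a basis consisting of a constant field along $X$ and a
homogeneous basis of the rank two module. The values of $\omega$ on this basis
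vanish to order at least $d_X-\mu_H$ along $X$. The same then holds for
$\omega\circ B_i$ and $\omega\circ B_j$. So $f$ vanishes to order at least
$3(d_X-\mu_H)$ along $X$.

The restriction of $f/\alpha_H^t$ to $H$ is a nonzero binary form, and $H$
contains at most four multiple flats. Counting its zeros gives
$$
3\sum_{X\subset H}(d_X-\mu_H)-4t\leq|\mu|-3\mu_H+128.
$$
By \eqref{eq:ranktwo}, $2d_X\geq|\mu_X|-u(\mu)-3$. Hence
$L_H(\mu)\leq2u(\mu)+732$ for every $H$. Lemma \ref{lem:ker} and Hoffman's
bound give the required estimate. This proves (a).

For (b), view an isomorphism as a matrix $\varphi\in\GL_3(F)$. The operator
$\nabla_{\theta_i}$ preserves both modules, and
$\theta_i(\varphi)=\nabla_{\theta_i}\circ\varphi-\varphi\circ\nabla_{\theta_i}$.
So $\varphi^{-1}\theta_i(\varphi)$ is an endomorphism of degree at most $8$,
and it is a scalar by (a). Hence the ratios of the entries of $\varphi$ are
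constant, that is, $\varphi=fg$ with $f\in F$ and $g\in\GL(V)$. Put
$s=\ord_Hf$. The elementary divisors of
$\varphi D(\scA,\mu)_H=D(\scA,\mu')_H$ with respect to $S_H^3$ give an equality
of multisets $\{\mu_H+s,s,s\}=\{\mu'_H,0,0\}$. So $s=0$ and $\mu'_H=\mu_H$.
\qed

\section{The converse}
\label{sec:conv}

For a flat $X$ we regard $D(\scA_X,\mu_X)$ as a module over the coordinate
ring of $X^\perp\cong V/X$.

\begin{lemma}\label{lem:loc}
Let $\mu,\mu':\scA\to\bZ$ and suppose that $D(\scA,\mu)\cong D(\scA,\mu')$ as
$S$-modules. Then $D(\scA_X,\mu_X)$ and $D(\scA_X,\mu'_X)$ have the same graded
indecomposable summands, up to a degree shift of each summand.
\end{lemma}

\proof
Take $x\in X$ lying on no hyperplane outside $\scA_X$. Restrict
$D(\scA,\mu)$ to $x+X^\perp$ and complete at $x$. The result is the completion
of $D(\scA_X,\mu_X)$ plus a free module of rank $\dim X$. Now apply the
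Krull--Schmidt theorem, together with the following facts from \cite{ar}: a
graded indecomposable module has an indecomposable completion, and this
completion determines it up to a shift.
\qed

\medskip
If a graded module $M$ of rank $r>0$ has Hilbert series
$\sum_jc_jt^j/(1-t)^\ell$, put
$$
\sigma(M)=\frac1r\sum_jjc_j,\qquad \tau(M)=\sum_jj^2c_j-r\sigma(M)^2.
$$
Degree shifts do not change $\tau$. The next lemma is a form of the
local-global formula of \cite{atw-char}.

\begin{lemma}\label{lem:tau}
For $\mu:\scA\to\bZ_{\geq0}$ we have $\sigma(D(\scA,\mu))=|\mu|/\ell$ and
$$
\tau(D(\scA,\mu))=\sum_H\mu_HL_H(\mu)
+\frac12\sum_{X\ \mathrm{multiple}}\Delta_X(\mu)^2.
$$
The first sum does not change when a constant is added to $\mu$.
\end{lemma}

\proof
The module is the kernel of $\Der(S)\to\bigoplus_HS/(\alpha_H^{\mu_H})$. The
cokernel is supported on flats of codimension at least two. Let $l_X$ be its
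length at a flat $X$ of codimension two; it is zero unless $X$ is multiple.
Then $\sum jc_j=|\mu|$ and $\sum j^2c_j=\sum_H\mu_H^2+2\sum_Xl_X$. The same
formula in rank two gives
$2l_X=\frac12(|\mu_X|^2+\Delta_X(\mu)^2)-\sum_{H\supset X}\mu_H^2$, and we
substitute this. The last assertion holds because $L$ is symmetric and kills
the constants.
\qed

\begin{lemma}\label{lem:glue}
{\rm(a)} For types $D$ and $E$, every $\nu\in\bR^\scA$ satisfies
$\max\nu-\min\nu\leq2\df(\nu)$.

{\rm(b)} If $\nu_X\in\scD(\scA_X)$ for every irreducible $\scA_X$ of rank
three, then $\nu\in\scD(\scA)$.
\end{lemma}

\proof
(a) Any two hyperplanes lie in some $\scA_X$ of type $D_4$. This is clear for
$D_\ell$, and for $E_\ell$ it holds because parabolic subgroups of rank two
and the same type are conjugate. So let $\scA$ have type $D_4$. We use the
full automorphism group of this root system.

Consider four mutually orthogonal hyperplanes, split into two pairs. We may
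take the pairs to be $\{x_1\pm x_2\}$ and $\{x_3\pm x_4\}$. Comparing both with
$\{x_1\pm x_3\}$, we see that their sums of weights differ by at most
$2\df(\nu)$. If $H\perp H'$, averaging over the two splittings which separate
$H$ from $H'$ gives $\nu_H-\nu_{H'}\leq2\df(\nu)$.

A non-orthogonal pair may be taken to be $x_1-x_2$, $x_1-x_3$. Put
\begin{gather*}
z_1=\nu(x_1-x_2)-\nu(x_1-x_3),\qquad z_2=\nu(x_1+x_2)-\nu(x_1+x_3),\\
z_3=\nu(x_3-x_4)-\nu(x_2-x_4).
\end{gather*}
Then $|z_i+z_j|\leq\df(\nu)$ for $i\neq j$, so $|z_1|\leq\frac32\df(\nu)$.

(b) Types $D$ and $E$ follow from (a). For $A_\ell$, the equations
$\nu_{ij}+\nu_{rs}=\nu_{ir}+\nu_{js}$ show that
$n_i=(\nu_{ij}+\nu_{ir}-\nu_{jr})/2$ does not depend on $j$ and $r$, and then
$\nu_{ij}=n_i+n_j$. For $B_\ell$, the flats of type $B_3$ show that
$\nu^\pm_{ij}-(\nu_i+\nu_j)/2$ depends neither on $i,j$ nor on the sign. For
$H_4$, any two non-orthogonal hyperplanes lie in some $\scA_X$ of type $H_3$,
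so $\nu$ is constant.

For $F_4$, each subsystem $B_2$ lies in a parabolic $B_3$ and in a parabolic
$C_3$. So $\nu$ takes one value on its long roots and one on its short roots.
Hence $n_1=n_2=n_3$ in every $B_3$ and $C_3$, and $\nu$ is constant on every
$A_2$. Since the roots of each length form an irreducible system $D_4$, the
function $\nu$ is $W$-invariant.
\qed

\medskip\noindent
\textit{Proof of Theorem \ref{thm:B}.}
Put $(\mu,\mu')=(m,2k+m)$, $(2k-m,-m)$ or $(2k-m,-2k-m)$ in the cases (1), (2)
or (3) respectively. Then $D(\scA,\mu)\cong D(\scA,\mu')$ up to a shift, and
$\mu-\mu'$ is a nonzero constant.

We first bound $u(\mu)$. In the cases (2) and (3), $\mu$ takes values in
$[k,2k]$, so $u(\mu)=0$. In the case (1), Lemma \ref{lem:tau} gives
$$
\sum_X\bigl(\Delta_X(\mu')^2-\Delta_X(\mu)^2\bigr)=0.
$$
We have $u_X(\mu')\leq u_X(\mu)-2$ and
$\Delta_X(\mu')\equiv\Delta_X(\mu)\bmod2$. So by \eqref{eq:ranktwo} each term
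is at most $9$, it is at most $0$ if $n_X=3$, and it is at most $4-4u_X(\mu)$
if $u_X(\mu)\geq5$. Hence $u(\mu)$ is bounded in terms of $\scA$, and
$u(\mu)\leq4$ for the simply-laced types.

Let $\scA_X$ be irreducible of rank three. We claim that
$$
\dist(\mu_X,\scD(\scA_X))\leq C_0(u(\mu)+1).
$$
Otherwise $D(\scA_X,\mu_X)$ is indecomposable by Theorem \ref{thm:torelli}
(a). By Lemma \ref{lem:loc} it is then a shift of $D(\scA_X,\mu'_X)$, which
contradicts Theorem \ref{thm:torelli} (b).

So $m$ has bounded image under the linear map
$\bR^\scA\to\bigoplus_X\bR^{\scA_X}/\scD(\scA_X)$. The kernel of this map lies
in $\scD(\scA)$ by Lemma \ref{lem:glue} (b), which proves the first assertion.
For types $D$ and $E$, the claim bounds $\df(m)$ by an absolute constant, and
Lemma \ref{lem:glue} (a) applies. For $H_3$ and $H_4$, the space $\scD(\scA)$
consists of the constants.
\qed

\begin{corollary}
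If $m\geq0$ and $\dist(m,\scD(\scA))>C(\scA)$, then the graded modules
$D(\scA,2k+m)(kh)$, $k\geq0$, are pairwise non-isomorphic.
\end{corollary}

\proof
Apply Theorem \ref{thm:B} to each multiplicity $2k+m$.
\qed

\begin{remark}\label{rem:free}
For type $A_\ell$, the space $\scD(\scA)$ cannot be made smaller. For integers
$n_i\geq0$ with sum $|n|$, the multiplicity $n_i+n_j+1$ is free with exponents
$(|n|+1,\ldots,|n|+\ell)$ (\cite{ann}, \cite[\S2.2]{fwy}). So it satisfies (1)
for all $k\geq1$.
\end{remark}

\section{The optimal bound for simply-laced types}
\label{sec:opt}

We prove Theorem \ref{thm:C}. Choose $\scA_X$ of type $A_3$, and let $m$ be
$1$ on one orthogonal pair in $\scA_X$ and $-1$ on the rest of $\scA$. This
function has defect $4$ and satisfies the hypothesis by Theorem \ref{thm:A}.
The bound $8$ follows from Lemma \ref{lem:glue} (a). It remains to show
$\df(m)\leq4$.

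We first reduce to $A_3$. Let $\scA_X$ have type $A_3$ and put
$M_k=D(\scA_X,2k+m_X)(4k)$. By Lemma \ref{lem:loc}, for infinitely many $k$ we
have $M_k\cong\bigoplus_iN_i(s_{ik})$ with fixed modules $N_i$. Then
$$
\tau(M_k)=\sum_i\tau(N_i)
+\sum_i\operatorname{rank}N_i\cdot\bigl(\sigma(N_i)-s_{ik}-\sigma(M_k)\bigr)^2.
$$
By Lemma \ref{lem:tau} and \eqref{eq:ranktwo}, both $\sigma(M_k)$ and
$\tau(M_k)$ are constant for large $k$. So the $s_{ik}$ are bounded, and
infinitely many $M_k$ are isomorphic.

Thus let $\scA$ have type $A_3$. We have a rational matrix $\varphi$ of degree
$4\kappa\neq0$ which maps $D(\scA,2k+m)$ onto $D(\scA,2k+2\kappa+m)$, where $k$
and $k+\kappa$ are as large as we like. Write $D(\mu)=D(\scA,\mu)$, and call
$\mu$ \textit{good} if $\varphi D(\mu)=D(\mu+2\kappa)$.

Every $\mu$ below is at a distance from $2k$ bounded in terms of $m$. So by
\eqref{eq:ranktwo}, the exponents at a multiple flat are
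$\lfloor t_{ijl}/2\rfloor$ and $\lceil t_{ijl}/2\rceil$, where
$t_{ijl}=\mu_{ij}+\mu_{il}+\mu_{jl}$. Passing to the inverse adjoint of
$\varphi$ replaces $(k,\kappa,\mu)$ by $(-k,-\kappa,-\mu)$. We allow this
\textit{negative case} too; the formula for the exponents holds there by
duality.

Put
$$
a=\mu_{12}+\mu_{34},\qquad b=\mu_{13}+\mu_{24},\qquad c=\mu_{14}+\mu_{23}.
$$
The \textit{type} of $\mu$ is $(a,b,c)$ modulo $\bZ(1,1,1)$. Write
$x_{ij}=x_i-x_j$, and $\delta_{ij}$ for the indicator function of
$\{x_{ij}=0\}$. We state everything for $H=\{x_{12}=0\}$ and permute the
indices freely. Let $\bar S=S/(x_{12})$, and let $o$ be the number of odd
integers among $t_{123},t_{124}$. Then $o\equiv b+c\bmod2$. For
$\theta\in D(\mu)$ define
$$
\rho(\theta)=\frac{\theta(x_{12})}{x_{12}^{\mu_{12}}}\Big|_H\cdot
\prod_{l=3,4}x_{1l}^{\mu_{12}-\lfloor t_{12l}/2\rfloor}.
$$

\begin{lemma}\label{lem:rho}
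Put $r_{12}(\mu)=(b+c-o)/2$. Then $\rho$ is a graded map
$D(\mu)\to\bar S(-r_{12}(\mu))$. Its kernel is $D(\mu+\delta_{12})$, and its
cokernel has finite length.
\end{lemma}

\proof
The degree and the kernel are clear. Away from the two multiple flats in $H$,
the map is locally onto $\bar S$. At one of these flats, a homogeneous basis
element of the rank two module, of degree $d$, is sent to a function which is
zero or has order $d-\lfloor t_{12l}/2\rfloor\geq0$. Order zero occurs, since
by the formula for the exponents, adding $\delta_{12}$ lowers the number of
exponents equal to $\lfloor t_{12l}/2\rfloor$.
\qed

\medskip
The next lemma says that certain elementary modifications of $D(\mu)$ are
intrinsic, as in Langton's argument (\cite{lan}).

\begin{lemma}\label{lem:step}
Let $\mu$ be good and put $v=2a-b-c$. Suppose that $|v|=7$ or $|v|\geq9$. Then
$\mu-\delta_{12}$ is good if $v>0$, and $\mu+\delta_{12}$ is good if $v<0$.
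\end{lemma}

\proof
The statement is self-dual, so assume $k>0$. Since $v\equiv o\bmod2$, we have
$|v|\geq4+3o$. By \cite{atw-euler}, restriction to $H$ gives an exact sequence
$$
0\longrightarrow x_{12}D(\mu-\delta_{12})\longrightarrow D(\mu)
\longrightarrow D(\scA^H,\mu^*),
$$
whose last map is onto in rank two. Here $\mu^*(X)$ is the exponent of
$\mu_X$ which stays unchanged when $\delta_{12}$ is subtracted. So in our case
the last map has a cokernel of finite length, and
$\mu^*=(\lfloor t_{123}/2\rfloor,\lfloor t_{124}/2\rfloor,\mu_{34})$. This is
close to $(3k,3k,2k)$. By \eqref{eq:ranktwo}, the two exponents of $\mu^*$
differ by at most one. Their sum is $a+(b+c-o)/2$. For
$(\mu+\delta_{12})^*$ the sum is $a+(b+c+o)/2$.

As $\bar S$ has depth two, a map to a free $\bar S$-module from a submodule of
finite colength in another one extends to the whole module.

Suppose $v\leq-4-3o$. The map $\rho\circ\varphi:D(\mu)\to\bar S(-r_{12}(\mu))$
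kills $x_{12}D(\mu)$. So its restriction to $D(\mu+\delta_{12})$ comes from a
map on $D(\scA^H,(\mu+\delta_{12})^*)$. Both exponents of this module are less
than $r_{12}(\mu)$, because their sum is at most $2r_{12}(\mu)-2$. Hence the
restriction is zero, that is,
$\varphi D(\mu+\delta_{12})\subset D(\mu+\delta_{12}+2\kappa)$.

Suppose $v\geq4+3o$. By Lemma \ref{lem:rho}, the module
$x_{12}D(\mu-\delta_{12})/x_{12}D(\mu)$ has finite colength in $\bar S(-e)$,
where $e=(b+c+o)/2$. The matrix $\varphi$ maps it to
$D(\scA^H,(\mu+2\kappa)^*)(4\kappa)$. Both generators of this module have
degree greater than $e$, because their degrees add up to at least $2e+2$.
Hence the map is zero, that is,
$\varphi D(\mu-\delta_{12})\subset D(\mu-\delta_{12}+2\kappa)$.

In both cases the same argument for $\varphi^{-1}$ gives equality.
\qed

\medskip
For $n\in\bZ^4$ and $s\geq0$, let $\mu(n,s)$ be the multiplicity equal to
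$n_i+n_j+1$ for $ij=12,34$ and to $n_i+n_j+1-s$ otherwise. These are exactly
the multiplicities of type $(2s,0,0)$ for which all $t_{ijl}$ are odd.

\begin{lemma}\label{lem:inv}
{\rm(a)} The multiplicities $\mu(n,2)$ and $\mu(n,2)+\delta_{12}$ are not both
good.

{\rm(b)} Let $\mu=\mu(n,1)-\delta_e$ with $e\in\{14,23\}$. If $\mu$ and
$\mu+\delta_{12}$ are good, then $n_3=n_4$.
\end{lemma}

\proof
Put $\eta=\prod_l(t-x_l)^{n_l}dt$. Define a vector field $\zeta_n$ by
$\zeta_n(x_{ij})=\int_{x_j}^{x_i}\eta$, as in \cite{fwy}. In the negative case
put $\zeta_n(x_i)=\operatorname{Res}_{t=x_i}\eta$ instead; the sum of the
residues at $x_i$ and $x_j$ is regular along $x_{ij}=0$. In both cases the
substitution $t=x_j+zx_{ij}$ shows that $\zeta_n\in D(\mu(n,0))$, and that
$\zeta_n(x_{12})/x_{12}^{n_1+n_2+1}$ restricts on $H$ to a nonzero multiple of
$x_{13}^{n_3}x_{14}^{n_4}$.

Therefore $\theta_{n,s}=\nabla_{\partial_1+\partial_2}^s\zeta_n$ lies in
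$D(\mu(n,s))$ and has degree $d=|n|+1-s$, where $|n|=\sum n_i$. Up to a nonzero
constant and a monomial in $x_{13},x_{14}$, the polynomial $\rho(\theta_{n,s})$
equals
\begin{align*}
f_1&=n_3x_{14}+n_4x_{13}&&(s=1),\\
f_2&=n_3(n_3-1)x_{14}^2+2n_3n_4x_{13}x_{14}+n_4(n_4-1)x_{13}^2&&(s=2).
\end{align*}
The monomial does not change when $\kappa$ is added to every $n_i$.

We claim that $\theta_{n,s}$ spans $D(\mu(n,s))_d$ for $s\leq2$. For $s=0$
this follows from Remark \ref{rem:free}, using duality in the negative case.
Let $s>0$ and $\nu=\mu(n,s)$. We have
$$
r_{13}(\nu)=d,\qquad r_{14}(\nu+\delta_{13})=r_{23}(\nu+\delta_{13})=d+1,
$$
and $r_{24}(\nu+\delta_{13}+\delta_{14}+\delta_{23})=d+2$. By Lemma
\ref{lem:rho}, the space $D(\nu+\delta_{13})_d$ has codimension at most one in
$D(\nu)_d$ and equals $D(\mu(n,s-1))_d$. The latter is zero, since by induction
the next graded piece is one-dimensional. This proves the claim. In (b) we
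have $r_e(\mu)=d+1$, so $\theta_{n,1}$ also spans $D(\mu)_d$.

Now let $\mu$ be $\mu(n,2)$ or the multiplicity in (b), and suppose that $\mu$
and $\mu+\delta_{12}$ are good. By Lemma \ref{lem:rho}, $\varphi$ induces a
graded isomorphism between two ideals of finite colength in $\bar S$. Such a
map is multiplication by a constant. By the claim, $\varphi\theta_{n,s}$ is a
nonzero multiple of $\theta_{n+\kappa,s}$. So the ratios of the coefficients of
$f_s$ do not change when $\kappa$ is added to $n_3$ and $n_4$. For $s=1$ this
gives $n_3=n_4$. For $s=2$ it gives both $n_3-1=n_4$ and $n_4-1=n_3$, which is
impossible.
\qed

\begin{lemma}\label{lem:410}
If $\mu$ is good of type $(4,1,0)$, then $\mu_{12}$ and $\mu_{34}$ are odd, and
$\mu_{14}=\mu_{23}$.
\end{lemma}

\proof
By Lemma \ref{lem:step}, $\mu-\delta_{12}$ is good. It has type $(3,1,0)$, so
for this multiplicity
$t_{124}\equiv t_{134}\not\equiv t_{123}\equiv t_{234}\bmod2$. Hence
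$\mu-\delta_{12}+\delta_e=\mu(n,1)$ for some $n$ and some $e\in\{14,23\}$.
Lemma \ref{lem:inv} (b) gives $n_3=n_4$. So $\mu_{34}$ is odd and
$\mu_{13}-\mu_{24}=\mu_{14}-\mu_{23}\pm1$.

In the same way $\mu-\delta_{34}$ shows that $\mu_{12}$ is odd and
$\mu_{13}-\mu_{24}=\mu_{23}-\mu_{14}\pm1$. Thus $|\mu_{14}-\mu_{23}|\leq1$.
Since $c=a-4$ is even, $\mu_{14}=\mu_{23}$.
\qed

\medskip\noindent
\textit{Proof of Theorem \ref{thm:C}.}
Suppose that $\df(m)\geq5$. Start with the good multiplicity $\mu=2k+m$, and
order the indices so that $a\geq b\geq c$. If $a-c\geq6$, then $2a-b-c\geq9$ or
$a+b-2c\geq9$. Lemma \ref{lem:step} then gives a good multiplicity with $a$
lowered by one or $c$ raised by one. This step decreases
$(a-b)^2+(a-c)^2+(b-c)^2$, and lowers the defect by at most one. So after
boundedly many steps we reach a good $\mu$ of defect exactly $5$. Passing to
the negative case if necessary, we may assume that its type is $(5,0,0)$,
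$(5,1,0)$ or $(5,2,0)$.

For type $(5,0,0)$ we have
$t_{123}\equiv t_{124}\not\equiv t_{134}\equiv t_{234}\bmod2$. By symmetry let
$t_{123}$ be even. Then $\mu-\delta_{12}=\mu(n,2)$ for some $n$, and it is good
by Lemma \ref{lem:step}. This contradicts Lemma \ref{lem:inv} (a).

For type $(5,1,0)$, Lemma \ref{lem:step} shows that $\mu-\delta_{12}$ and
$\mu-\delta_{34}$ are good of type $(4,1,0)$. By Lemma \ref{lem:410}, both
$\mu_{12}-1$ and $\mu_{12}$ are odd, which is impossible.

For type $(5,2,0)$, Lemma \ref{lem:step} shows that $\mu+\delta_{14}$ and
$\mu+\delta_{23}$ are good of type $(4,1,0)$. Lemma \ref{lem:410} gives
$\mu_{14}+1=\mu_{23}$ and $\mu_{14}=\mu_{23}+1$, which is again impossible.
\qed

\end{document}
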